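\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{The Optimal Range of Exact Stability for Tur\'an's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kor\'andi, Roberts and Scott proved that among the $K_{r+1}$-free graphs with $n$ vertices and at least $t_r(n)-\delta n^2$ edges, a blowup of the join of $C_5$ and $K_{r-2}$ is farthest from being $r$-partite, provided that $\delta<r^{-60}$. We prove this for large $n$ and every $\delta<\frac{21r-2}{r(9r+2)^2}$, and show that this constant is best possible for every $r\ge4$.
\end{abstract}

\section{Introduction}

By Tur\'an's Theorem \cite{T}, a $K_{r+1}$-free graph $G$ on $n$ vertices has at most $t_r(n)$ edges, the number of edges in a balanced complete $r$-partite graph. Let $D_r(G)$ be the least number of edges whose deletion makes $G$ $r$-partite. The Stability Theorem of Erd\H{o}s and Simonovits \cite{S} says that $D_r(G)=o(n^2)$ whenever $e(G)=t_r(n)-o(n^2)$.

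To quantify this, let $f_r(n,t)$ be the maximum of $D_r(G)$ over all $K_{r+1}$-free graphs with $n$ vertices and at least $t_r(n)-t$ edges. Brouwer \cite{B} determined when $f_r(n,t)=0$. F\"uredi \cite{F} proved that $f_r(n,t)\le t$, and Hu, Lidick\'y, Martins, Norin and Volec \cite{HLMNV} strengthened this for small $r$. For $t=o(n^2)$, Roberts and Scott \cite{RS} found the order of magnitude of $f_r(n,t)$, and Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP} found the leading constant.

Exact results identify the extremal graphs. Say that $G^*$ \emph{dominates} $G$ if the two graphs have the same number of vertices, $e(G^*)\ge e(G)$ and $D_r(G^*)\ge D_r(G)$. For $r=2$, Erd\H{o}s, Gy\H{o}ri and Simonovits proved the following.

\begin{thm}[\cite{EGS}]\label{thm:egs}
Every triangle-free graph with $n$ vertices and at least $n^2/5$ edges is dominated by a blowup of $C_5$.
\end{thm}

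Let $L_r$ be the join of $C_5$ and $K_{r-2}$. It was conjectured in \cite{BCLLP} that blowups of $L_r$ play the same role for every $r$, when $n$ is large and $t/n^2$ is small. Kor\'andi, Roberts and Scott confirmed this.

\begin{thm}[\cite{KRS}]\label{thm:krs}
For every $r\ge2$ there is a $\delta>0$ such that every $K_{r+1}$-free graph with $n$ vertices and at least $t_r(n)-\delta n^2$ edges is dominated by a blowup of $L_r$.
\end{thm}

Their proof works for $\delta<r^{-60}$. Our main result finds the true range. Let
\[
\delta_r=\frac{21r-2}{r(9r+2)^2}.
\]

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] Let $r\ge2$ and $\delta<\delta_r$, and let $n$ be large enough. Then every $K_{r+1}$-free graph with $n$ vertices and at least $t_r(n)-\delta n^2$ edges is dominated by a blowup of $L_r$.
\item[(b)] Let $r\ge4$. For infinitely many $n$, there is a $K_{r+1}$-free graph with $n$ vertices and $t_r(n)-\delta_rn^2-O(n)$ edges that is not dominated by any blowup of $L_r$.
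\end{enumerate}
\end{thm}

Here $\delta_2=1/20$, in agreement with Theorem~\ref{thm:egs}, and $\delta_r\sim\frac{7}{27r^2}$ as $r\to\infty$.

For $r\ge3$ our range extends past $\delta=\frac1{2r(3r-1)}$, the point corresponding to the Andr\'asfai--Erd\H{o}s--S\'os graph \cite{AES}. The extremal graphs change shape there. In \cite{KRS} the dominating graph belongs to a special class of blowups, the pentagonal Tur\'an graphs, and these all have $D_r\le n^2/(3r-1)^2+O(n)$. Past that point, blowups with five equal pentagon parts do better. So it is necessary to allow all blowups, as in the original conjecture.

Section~\ref{sec:tools} outlines the proof and states an asymptotic version of the theorem, which we prove in Sections~\ref{sec:dense} and~\ref{sec:sparse}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}, and discuss consequences and open cases in Section~\ref{sec:conclusion}.

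We write $|G|$ for the number of vertices of $G$, $\Gamma(v)$ for the neighborhood of $v$, and $e(C)$ for the number of edges inside a vertex set $C$. A \emph{missing pair} is a pair of distinct non-adjacent vertices, and $\mu(C)$ is the number of missing pairs with exactly one vertex in $C$. Parts of blowups may be empty, and $s_+=\max\{s,0\}$.

\section{Overview and tools}\label{sec:tools}

Up to the Andr\'asfai--Erd\H{o}s--S\'os point, we follow \cite{EGS,KRS} and find missing pairs using a matching of edges inside the parts of an optimal partition, together with the neighborhood of one vertex. We do the count by random selection and by symmetrization in the style of \cite{Z,MS}, which loses nothing. Beyond that point the count no longer suffices, and we use induction on $r$. We look for the cheapest way to split off one color class, and show that in a near-extremal graph this costs nothing. Finally, a local analysis gives the exact result.

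We use three facts about blowups and triangle-free graphs. The first is from \cite{EGS}, and follows by choosing a random vertex in each part.

\begin{lem}\label{lem:blowup}
Let $G$ be a blowup of $F$, and give each edge of $F$ the product of the sizes of its two parts as a weight. Then $D_r(G)$ is the minimum total weight of the monochromatic edges in an $r$-coloring of $F$.
\end{lem}

Deleting any edge makes $L_r$ $r$-colorable, so for a blowup of $L_r$ the value of $D_r$ is the smallest weight of an edge.

\begin{thm}[Balogh, Clemen and Lidick\'y \cite{BCL}]\label{thm:bcl}
If $n$ is large, then every triangle-free graph $G$ with $n$ vertices and at least $0.3197\binom n2$ edges has $D_2(G)\le n^2/25$.
\end{thm}

\begin{lem}\label{lem:zykov}
Let $G$ be $K_{r+1}$-free and $0\le D\le D_r(G)$. Then there is a $K_{r+1}$-free graph $G'$ on the same vertex set with $e(G')\ge e(G)$ and $D\le D_r(G')\le D+|G|$.
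\end{lem}
\begin{proof}
Take a vertex $v$ of maximum degree and replace its non-neighbors by twins of $v$, one at a time. Then repeat inside $\Gamma(v)$, and so on. No step decreases the number of edges or creates a $K_{r+1}$. Each step changes $D_r$ by at most $|G|$, and the final graph is $r$-partite.
\end{proof}

\subsection{The deficit}

Fix a \emph{scale} $\lambda>0$. Until the end of Section~\ref{sec:sparse}, \emph{sizes of vertex sets and matchings are divided by $\lambda$, and all other counts of edges and pairs are divided by $\lambda^2$.} In these units, define the \emph{deficit}
\begin{equation}\label{eq:def}
\phi_r(G)=\frac{|G|^2}2-e(G)-|G|+\frac r2=\Big(\frac{r-1}{2r}|G|^2-e(G)\Big)+\frac{(|G|-r)^2}{2r}.
\end{equation}
The deficit is additive under joins. For every vertex set $C$,
\begin{equation}\label{eq:step}
\phi_r(G)=\tfrac12(|C|-1)^2+\mu(C)-e(C)+\phi_{r-1}(G-C),
\end{equation}
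and for every partition $V_1,\dots,V_r$ of the vertices,
\begin{equation}\label{eq:part}
\phi_r(G)+\sum_ie(V_i)=\frac12\sum_i\mu(V_i)+\frac12\sum_i(|V_i|-1)^2 .
\end{equation}

We now describe the optimal pentagons. Let
\[
h(x,y)=y^2+x(1-y)-x^2/2.
\]
For $0<D\le1/9$, the function $h(x,D/x)$ has a unique minimum on $0<x\le2/5$, at the solution $x_D\le1/3$ of $x^3(1-x)=2D^2$. Put $y_D=D/x_D$, so that $x_D\le y_D\le1/3$. Let $P_D$ be the blowup of $C_5$ with parts of sizes
\[
x_D,\quad y_D,\quad 1-x_D-y_D,\quad 1-x_D-y_D,\quad y_D .
\]
For $D=a^2$ with $1/3\le a\le4/9$, let $P_D$ have five parts of size $a$. In both cases $D_2(P_D)=D$. Writing $p(D)=|P_D|$ and $\tau(D)=\phi_2(P_D)$, we have
\[
\begin{array}{lll}
p(D)=2-x_D,&\tau(D)=h(x_D,y_D)-D=\frac32x_D-x_D^2-2D\quad&(D\le1/9),\\[3pt]
p(D)=5a,&\tau(D)=\frac{15}2a^2-5a+1&(1/9\le D=a^2\le16/81).
\end{array}
\]
Set $p(0)=2$ and $\tau(0)=0$, and let $\tau(D)=\tau(16/81)=7/27$ for $D>16/81$.

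The function $\tau$ is continuous and strictly increasing on $[0,16/81]$, with $\tau(1/9)=1/6$. On $[0,1/9]$ it is concave, since $\tau'(D)=2(y_D/x_D-1)$. On $[1/9,16/81]$ it is convex, and $\tau'\le15/8$.

A sequence of $K_{r+1}$-free graphs, with scales $\lambda\to\infty$, is \emph{tight} if $D_r(G)\to D$ and $\phi_r(G)\to\tau(D)$ for some $0<D<16/81$. A \emph{split} of $G$ is a pair $(C,B)$, where $C$ is a vertex set and $B$ is a set of edges of $G-C$, such that $G-C-B$ is $K_r$-free. Its \emph{cost} is $e(C)+|B|$.

\begin{thm}\label{thm:asym}
Let $r\ge2$. Every $K_{r+1}$-free graph satisfies $\phi_r(G)\ge\tau(D_r(G))$, at every scale. In a tight sequence, $|G|\to p(D)$ if $r=2$, and there are splits of cost $o(1)$ if $r\ge3$.
\end{thm}

By Lemma~\ref{lem:blowup}, blowing up every vertex and the scale by the same factor changes neither side of the inequality. By Tur\'an's Theorem and Lemma~\ref{lem:zykov}, it is therefore enough to consider sequences with
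\begin{equation}\label{eq:seq}
\lambda\to\infty,\qquad D_r(G)\to D\in(0,16/81],\qquad\phi_r(G)\to\phi\le\tau(D).
\end{equation}
We must show that $\phi=\tau(D)$, and that the structural conclusion holds.

By \eqref{eq:def}, $|G|$ is bounded. We pass to a subsequence along which all our parameters converge, and \emph{use the same letters for their limits}. For example, Vizing's Theorem now says that a graph with $e>0$ edges and maximum degree $\Delta$ has a matching of size $e/\Delta$. We will also use the following observation.

\begin{lem}\label{lem:pad}
Suppose that the inequality of Theorem~\ref{thm:asym} holds for $r$. If $G$ is $K_{r+1}$-free and a set $R$ of size at most $1$ meets all its copies of $K_r$, then $\phi_r(G)\ge\tau(D_r(G))+\frac12(1-|R|)^2$ in the limit.
\end{lem}
\begin{proof}
Add an independent set of size $1-|R|$, joined to all vertices outside $R$. The graph stays $K_{r+1}$-free, $D_r$ does not decrease, and $\phi_r$ decreases by $\frac12(1-|R|)^2$.
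\end{proof}

\section{Very dense graphs}\label{sec:dense}

\begin{prop}\label{prop:dense}
Theorem~\ref{thm:asym} holds for sequences \eqref{eq:seq} with $D\le1/9$.
\end{prop}
\begin{proof}
Note that $\phi+D\le5/18$. Take a partition $V_1,\dots,V_r$ with $\sum e(V_i)=D$. Let $u$ be a vertex with the largest number $y$ of neighbors in its own part. By optimality, $u$ has at least $y$ neighbors in every part.

Each $V_i$ contains a matching of size $e(V_i)/y$. Add the edges of these matchings to a set $M$ one at a time. Let $x_i$ be the size of $M$ inside $V_i$, and put
\[
x=\sum_ix_i,\qquad\beta=\max\{y,x_1,\dots,x_r\},\qquad\zeta=1-\beta,\qquad z_i=|V_i|-x_i-\beta .
\]
Initially all $z_i\ge0$. Stop when the matchings are used up, when $x=2/5$, or just before some $z_i$ becomes negative.

The edges of $M$ and the unmatched vertices partition $V_i$ into $\beta+z_i$ \emph{pieces}. At least $y-x_i$ of these lie inside $\Gamma(u)$. Choose a \emph{box} of $\beta$ pieces of $V_i$ that includes all its edges from $M$, and at least $(y-x_i)_+$ pieces inside $\Gamma(u)$. The other vertices of $V_i$ form a set $Z_i$ of size $z_i$.

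\medskip\noindent\emph{Missing pairs between boxes.}
Pick a uniformly random piece from each box. If $j$ of the pieces are edges, then we have $r+j$ vertices, so they span at least $j$ missing pairs. If all pieces lie inside $\Gamma(u)$, then they span at least $j+1$. Taking expectations, the number of missing pairs between boxes is at least
\begin{equation}\label{eq:box}
\beta x+\beta^2\prod_l\Big(1-\frac{x_l}\beta\Big)\ \ge\ \beta^2+x_ix_j\qquad\text{for all }i\ne j.
\end{equation}
(If $\beta>y$, then the product vanishes.) The inequality holds because the product is at least $(1-x_i/\beta)(1-x_j/\beta)-\sum_{l\ne i,j}x_l/\beta$.

\medskip\noindent\emph{Missing pairs at the sets $Z_i$.}
Pick a uniformly random vertex $v_i$ from each nonempty $Z_i$. Let $b_i$ be the number of matched vertices outside $V_i$ that are not adjacent to $v_i$. For weights $w_i\ge0$, with $w_i=0$ if $Z_i$ is empty, define
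\[
\Theta(w)=\frac12\sum_i(w_i+x_i-\zeta)^2+\sum_{i<j:\ v_iv_j\notin E(G)}w_iw_j+\sum_iw_ib_i .
\]
By \eqref{eq:part}, $\phi+D$ is at least the left side of \eqref{eq:box} plus $\E\,\Theta(z)$.

If $v_i$ and $v_j$ are non-adjacent, then $\Theta$ changes linearly as we move weight between them. So, starting from $z$ and without increasing $\Theta$, we can reach weights $w$ whose support is a clique. If any weight was moved, then some $w_i$ is zero.

Consider an edge of $M$ in $V_i$. If $w_j>0$ for all $j\ne i$, then one of these $v_j$ misses an end of the edge, as $G$ is $K_{r+1}$-free. So in all cases the edge contributes at least $\min_{j\ne i}w_j$ to the last sum in $\Theta$. Relabel so that $w_1\le\dots\le w_r$. The last sum is then at least $x_1w_2+(x-x_1)w_1$, and completing squares gives
\begin{equation}\label{eq:squares}
\begin{split}
\Theta(z)\ge{}&x\zeta-\tfrac12x^2-x_1x_2+\tfrac12(w_1+x-\zeta)^2\\
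&+\tfrac12(w_2+x_1+x_2-\zeta)^2+\tfrac12\sum_{i\ge3}(w_i+x_i-\zeta)^2 .
\end{split}
\end{equation}
Together with \eqref{eq:box}, this yields
\begin{equation}\label{eq:h}
\phi+D\ge h(x,\beta)+\tfrac12\E(w_1+x-\zeta)^2 .
\end{equation}

\noindent\emph{The inequality.}
If some $z_i=0$, then $w_1=0$, and the right side of \eqref{eq:h} is $\beta^2+\frac12(1-\beta)^2\ge\frac13$. If $x=2/5$, then $h(x,\beta)\ge x-\frac34x^2=0.28$. Both values exceed $5/18$. Hence the matchings were used up, $x=D/y<2/5$, and $x\beta\ge D$.

The function $h$ increases in its second argument beyond $x/2$. So $x\beta>1/9$ would give $h(x,\beta)>h(x,\frac1{9x})\ge5/18$, which is impossible. Therefore
\[
\phi+D\ge h(x,\beta)\ge\tau(x\beta)+x\beta\ge\tau(D)+D .
\]
Thus $\phi=\tau(D)$, $x=x_D$ and $\beta=y=y_D$, and all the estimates above are equalities.

\medskip\noindent\emph{The structure.}
Since $\zeta-x\ge1/3$, equality in \eqref{eq:h} shows that with probability $1-o(1)$ no weight was moved. In that case the $v_i$ form a clique and $w=z$. The squares in \eqref{eq:squares} vanish, so $z_2\le z_i$ gives $x_i\le x_1+x_2$ for $i\ge3$. If $x_i>0$ for some $i\ge3$, then \eqref{eq:box} would be strict for the indices $1,2$. So $x_i=0$ and $z_i=\zeta$ for $i\ge3$, while $z_1=z_2=\zeta-x$. It follows that $|G|=r-x_D$, as required when $r=2$.

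Let $r\ge3$. Then $e(V_3)=x_3y=0$. An edge of $M$ with an end missed by $v_3$ contributes at least $z_3>z_2$ to $\Theta$, so equality forces $\E\,b_3=0$. Missing pairs between $Z_3$ and the unmatched vertices of other boxes were not counted at all, so their number is also $0$. Hence a typical vertex $v_3$ has only $o(1)$ non-neighbors outside $V_3$. Then $(V(G)\setminus\Gamma(v_3),\emptyset)$ is a split of cost $o(1)$.
\end{proof}

\section{Sparser graphs}\label{sec:sparse}

We now prove Theorem~\ref{thm:asym} for $1/9<D\le16/81$, by induction on $r$.

\subsection{Triangle-free graphs}

By Proposition~\ref{prop:dense} and Lemma~\ref{lem:zykov}, every triangle-free graph with $D_2(G)\ge1/9$ has $\phi_2(G)\ge1/6$. If $D_2(G)\ge a^2$, then we can apply this at scale $3a\lambda$ to get $\frac12|G|^2-e(G)\ge3a|G|-\frac{15}2a^2$. Equivalently,
\begin{equation}\label{eq:rescale}
\phi_2(G)\ge\tfrac{15}2a^2-5a+1+(3a-1)(|G|-5a).
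\end{equation}
Now take a sequence \eqref{eq:seq} with $r=2$ and $D=a^2>1/9$. If $|G|<5a$, then Theorem~\ref{thm:bcl} gives $e(G)\le0.16|G|^2$, so
\[
\phi\ge0.34|G|^2-|G|+1\ge\tfrac9{34}>\tfrac7{27},
\]
a contradiction. So $|G|\ge5a$, and \eqref{eq:rescale} shows that $\phi=\tau(D)$ and $|G|=5a$.

\subsection{Finding a cheap split}

Let $r\ge3$, assume Theorem~\ref{thm:asym} for $r-1$, and take a sequence \eqref{eq:seq} with $D>1/9$. Let $c$ be the minimum cost of a split. We will show that $c=0$.

We need a few values of $\tau$. Substituting $x_D=0.071$, $0.1025$, $0.27$ and $0.306$, and using monotonicity, we get
\[
\tau(0.013)>0.075,\quad\tau(0.022)>0.099,\quad\tau(0.085)>0.1625,\quad\tau(0.1)>0.165 .
\]
By concavity,
\begin{equation}\label{eq:gap}
\tau(s)-s>0.062\ \text{ on }[0.013,0.1],\qquad\tau(s)-s>0.077\ \text{ on }[0.022,0.085].
\end{equation}
On the other hand, convexity on $[1/9,16/81]$ gives
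\begin{equation}\label{eq:slack}
\phi-D\le\tau(D)-D\le5/81<0.062 .
\end{equation}

Given a set $C$ and a vertex $v\in C$, let $m(v)$ be the number of non-neighbors of $v$ outside $C$. The next lemma builds a split from an arbitrary set.

\begin{lem}\label{lem:insert}
Let $C$ be nonempty, and let $\xi=\min_{v\in C}m(v)$. Then there is a $y\ge\xi$ such that $c\le e(C)+\xi y$ and
\begin{equation}\label{eq:mu}
\mu(C)\ge\xi|C|+(y-\xi/2)(y-\xi).
\end{equation}
\end{lem}
\begin{proof}
Take $v_0\in C$ with $m(v_0)=\xi$, and let $W$ be the set of its non-neighbors outside $C$. For $u\in W$, let $d(u)=|\Gamma(u)\cap C|$, and let $\rho(u)$ be the minimum of $m$ on $\Gamma(u)\cap C$, taken to be infinite if this set is empty. Put $y_u=\min\{\rho(u),d(u)+\xi/2\}$.

Move to $C$ the vertices $u\in W$ with $y_u<\rho(u)$. Since $|W|=\xi$, this adds at most $\sum(d(u)+\xi/2)$ edges to $C$, where the sum is over the moved vertices. For every other $u\in W$, choose $v\in\Gamma(u)\cap C$ with $m(v)=\rho(u)$, and put into $B$ the edges from $u$ to the non-neighbors of $v$ that remain outside $C$.

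Every remaining clique outside $C$ lies in $\Gamma(v_0)$ or in one of the sets $\Gamma(v)$, so we have a split. Its cost is at most $e(C)+\xi y$, where $y$ is the largest of $\xi$ and the numbers $y_u$. If $y=y_u$, then $u$ has at least $y-\xi/2$ neighbors in $C$, and all of them have $m\ge y$. This gives \eqref{eq:mu}, which is trivial if $y=\xi$.
\end{proof}

\begin{lem}\label{lem:apriori}
We have $c\le0.112$ and $D-c\ge0.022$.
\end{lem}
\begin{proof}
We begin with F\"uredi's argument \cite{F}. Let $v$ be a vertex of maximum degree, and put $S=V(G)\setminus\Gamma(v)$, $\phi'=\phi_{r-1}(G-S)$ and $D'=D_{r-1}(G-S)$. The choice of $v$ gives $\mu(S)\ge2e(S)$, so by \eqref{eq:step},
\[
e(S)\le\tfrac12\mu(S)\le\phi-\phi' .
\]
As $D\le e(S)+D'$, induction gives $\tau(D')-D'\le\phi'-D'\le\phi-D$. By \eqref{eq:gap} and \eqref{eq:slack}, either $D'>0.1$ or $D'<0.013$.

If $D'>0.1$, then $\phi'>0.165$. Since $(S,\emptyset)$ is a split, $c\le\phi-0.165\le\min\{0.095,D-0.1\}$.

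Suppose that $D'<0.013$, and take an optimal partition $V_2,\dots,V_r$ of $G-S$. Applying \eqref{eq:part} to $G-S$, but computing $\mu$ in $G$, we get
\[
\sum_{j\ge2}\big(\mu(V_j)+(|V_j|-1)^2\big)=\mu(S)+2(\phi'+D')\le2(\phi+D').
\]
There are at least two parts, so one of them, say $C$, satisfies
\[
\mu(C)+(|C|-1)^2\le\phi+0.013<0.273\qquad\text{and}\qquad e(C)\le0.013 .
\]
Apply Lemma~\ref{lem:insert} to $C$, and suppose that $\xi y\ge s$. By decreasing $y$, and then if necessary $\xi$ and $y$ together, we can keep \eqref{eq:mu} and arrange that $\xi y=s$. Now $\xi|C|+(|C|-1)^2\ge\xi-\xi^2/4$ and $\xi^2/4\ge0.13\xi-0.0169$. With the AM--GM inequality, these give
\[
\phi+0.013\ge\xi+\tfrac14\xi^2+y^2-\tfrac32s\ge1.13\xi+y^2-\tfrac32s-0.0169\ge2.05s^{2/3}-\tfrac32s-0.0169 .
\]
The last expression exceeds $0.273$ at $s=0.099$. So $\xi y<0.099$ and $c\le0.112$.

If $\phi>0.22$, then $D>0.158$ by \eqref{eq:slack}, and we are done. Otherwise take $s=0.076$, where the expression exceeds $0.236$. This gives $c\le0.089$, so $D-c\ge1/9-0.089>0.022$.
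\end{proof}

\subsection{The cheapest split costs nothing}

We first bound how much deficit a split of cost $c$ has to pay for. Define
\[
Q(c)=\min\Big\{\tfrac{23}8c,\ \ \tfrac74c+\tfrac1{27},\ \ \tfrac54c+0.072,\ \ c+0.097\Big\}.
\]

\begin{lem}\label{lem:Q}
We have $c+\tau(D)-\tau(D-c)\le Q(c)$.
\end{lem}
\begin{proof}
Put $s=D-c\ge0.022$. The first bound holds because $\tau'\le15/8$ on $[1/9,16/81]$, while $\tau(1/9)-\tau(s)\le\frac32(1/9-s)$ for $s\le1/9$ by concavity.

If $s\le0.085$, then \eqref{eq:gap} and \eqref{eq:slack} bound the left side by $2c-0.015$. This implies the other three bounds, as $c\le0.112$.

Let $s\ge0.085$. Then $\tau(D)-\tau(s)\le7/27-0.1625<0.097$. Convexity gives
\[
\tau(D)-\tfrac34D\le\tfrac19\qquad\text{and}\qquad\tau(D)-\tfrac14D\le\tfrac{17}{81}.
\]
We also have
\[
\tau(s)-\tfrac34s\ge\tfrac2{27}\qquad\text{and}\qquad\tau(s)-\tfrac14s\ge\tfrac4{29}.
\]
For $s\ge1/9$ these follow by minimizing a quadratic in $\sqrt s$, and on $[0.085,1/9]$ they follow by concavity from the values at the endpoints. Subtracting gives the two remaining bounds.
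\end{proof}

Fix a split $(C,B)$ of minimum cost. Let $\sigma$ be the largest of $0$ and the numbers $1-m(u)-m(v)$, over the edges $uv$ inside $C$. Define
\[
\Psi=\tfrac12(|C|-1)^2+\mu(C)+\tfrac12\sigma^2 .
\]
The graph $G-C-B$ has $D_{r-1}\ge D-c$. For every edge $uv$ inside $C$, its vertices that miss $u$ or $v$ meet all its copies of $K_{r-1}$. So \eqref{eq:step} and Lemma~\ref{lem:pad} give
\begin{equation}\label{eq:Psi}
\phi\ge\Psi-c+\tau(D-c).
\end{equation}
By Lemma~\ref{lem:Q}, $\Psi\le Q(c)\le0.209$. In particular, $C$ is nonempty.

\begin{lem}\label{lem:g}
We have $c^{2/3}\le g(\Psi)$, where $g(s)=s+0.343s^2+(s-0.134)_+^2$.
\end{lem}
\begin{proof}
Take $\xi$ and $y$ from Lemma~\ref{lem:insert}. Let $u$ have the maximum degree $\Delta$ in $G[C]$, and let $v\in\Gamma(u)\cap C$. If we remove $u$ from $C$ and add to $B$ its edges to the non-neighbors of $v$ outside $C$, then we get another split. By minimality, $m(v)\ge\Delta$. Hence \eqref{eq:mu} remains true when we replace $y$ by $\max\{y,\Delta\}$, and we do so.

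Let $x$ be the size of a largest matching in $G[C]$, and put $X=x+\xi$. Then $e(C)\le xy$, so $c\le Xy$. Every matching edge $uv$ has $m(u)+m(v)\ge1-\sigma$, so
\[
\mu(C)\ge\xi|C|+x(1-\sigma-2\xi).
\]
Since $\frac12(|C|-1)^2+\xi|C|\ge\xi-\frac12\xi^2$, this inequality and \eqref{eq:mu} give
\begin{align}
\Psi&\ge\xi-\tfrac12\xi^2+x(1-\sigma-2\xi)+\tfrac12\sigma^2,\label{eq:A}\\
\Psi&\ge y^2+\xi(1-\tfrac32y)+\tfrac12\sigma^2.\label{eq:B}
\end{align}

The right side of \eqref{eq:A} is at least $X-\frac12X^2-x\xi\ge X-\frac34X^2$. Moreover, \eqref{eq:A} stays true if we decrease $x$ or $\xi$. As $\Psi\le0.209<0.26-\frac34(0.26)^2$, it follows that $X<0.26$, and then $X\le\Psi/0.805$. Since $\xi<0.26$, the right side of \eqref{eq:B} is at least $4/9$ when $y\ge2/3$. So $y<2/3$, and $y\le\sqrt\Psi\le0.2+1.25\Psi$.

Now add $\frac23$ of \eqref{eq:A} to $\frac13$ of \eqref{eq:B}, and use $\frac12\sigma^2-\frac23x\sigma\ge-\frac29x^2$. Substituting $x=X-\xi$, we get
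\[
\Psi\ge\tfrac23X+\tfrac13y^2-\tfrac29X^2+\tfrac79\xi^2-\xi\big(\tfrac89X+\tfrac12y-\tfrac13\big).
\]
By AM--GM, $\frac23X+\frac13y^2\ge(Xy)^{2/3}\ge c^{2/3}$. Minimizing the last two terms over $\xi\ge0$ gives
\[
c^{2/3}\le\Psi+\tfrac29X^2+\tfrac9{28}\big(\tfrac89X+\tfrac12y-\tfrac13\big)_+^2 .
\]
Our bounds on $X$ and $y$ show that $\frac29X^2\le0.343\Psi^2$ and $\frac89X+\frac12y-\frac13\le1.73(\Psi-0.134)$. As $\frac9{28}(1.73)^2<1$, the lemma follows.
\end{proof}

Since $g$ is increasing, we have $c^{2/3}\le g(Q(c))$. The points $0.033$, $0.07$ and $0.1$ divide $[0,0.112]$ into four intervals. On the $i$th interval, bound $Q$ by the $i$th linear function $Q_i$ in its definition. Then $g(Q_i(s))-s^{2/3}$ is convex there. It vanishes at $s=0$, and the following table shows that it is negative at every other endpoint.
\[
\begin{array}{l|cccc}
s&0.033&0.07&0.1&0.112\\\hline
Q_i(s)\text{ is at most}&0.095&0.1596&0.197&0.209\\
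g(Q_i(s))\text{ is at most}&0.0982&0.1691&0.2143&0.2297\\
s^{2/3}\text{ is at least}&0.1028&0.1698&0.2154&0.2323
\end{array}
\]
So $g(Q(s))<s^{2/3}$ on $(0,0.112]$, and therefore $c=0$. Now \eqref{eq:Psi} gives $\phi\ge\tau(D)$. This completes the proof of Theorem~\ref{thm:asym}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we count vertices and edges exactly, and write $\Phi_r=\lambda^2\phi_r$. The letters $D$ and $a$ still denote normalized limits. Adding a vertex with $s$ non-neighbors increases $\Phi_r$ by $s-\lambda+\frac12$. Among graphs of the same order, a smaller $\Phi_r$ means more edges.

\subsection{The triangle-free part}

\begin{lem}\label{lem:exact2}
Let $H$ run through a tight sequence of triangle-free graphs. Along a subsequence, there are blowups $P$ of $C_5$ with $|H|+k$ vertices, where $0\le k=o(\lambda)$, such that
\[
D_2(P)\ge D_2(H)\qquad\text{and}\qquad\Phi_2(P)\le\Phi_2(H)-\Omega(k\lambda).
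\]
\end{lem}
\begin{proof}
If $e(H)\ge|H|^2/5$, then Theorem~\ref{thm:egs} applies with $k=0$. Otherwise $\tau(D)\ge0.3p(D)^2-p(D)+1\ge1/6$. So $D=a^2$ with $1/3\le a<4/9$, and Theorem~\ref{thm:asym} gives $|H|=(5a+o(1))\lambda$. Hence $e(H)=(5a^2+o(1))\lambda^2$.

We first show that $H$ is close to a balanced blowup. As in \cite{EFPS}, averaging over the cuts defined by neighborhoods gives
\begin{equation}\label{eq:efps}
D_2(H)\le e(H)-\frac1{|H|}\sum_vd(v)^2 .
\end{equation}
So the variance of the degrees is $o(\lambda^2)$, and all but $o(\lambda)$ vertices have degree $(2a+o(1))\lambda$. These vertices do not induce a bipartite graph. As in \cite{AES}, consider a shortest odd cycle among them. Each of them has at most two neighbors on this cycle, so it is a pentagon $v_0\dots v_4$, and all but $o(\lambda)$ vertices have exactly two neighbors on it.

Let $A_i=\Gamma(v_{i-1})\cap\Gamma(v_{i+1})$, with indices modulo $5$. Edges between these sets only join consecutive ones. The value of $D$ and the AM--GM inequality force $|A_i|=(a+o(1))\lambda$. The value of $e(H)$ then shows that only $o(\lambda^2)$ pairs are missing between consecutive sets. So each of the $o(\lambda)$ remaining vertices has $o(\lambda)$ neighbors outside some $A_{i-1}\cup A_{i+1}$, and we add it to $A_i$.

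Let $P_0$ be the blowup with parts $A_i$, and put $p_j=|A_j||A_{j+1}|$. Call an edge of $H$ \emph{wrong} if it is not in $P_0$. Let $b$ be the number of wrong edges, and $q$ the size of a largest matching of them. Then $q=o(\lambda)$ and $b=o(q\lambda)$. If $q=0$, take $P=P_0$.

A wrong edge has \emph{type} $i$ if both its ends are in $A_{i-1}\cup A_{i+1}$. Every wrong edge has a type, and an edge inside a part has two. For an edge of type $i$, every vertex of $A_i$ misses one of its ends. Hence
\[
\Phi_2(P_0)\le\Phi_2(H)-(a-o(1))\ell\lambda,
\]
where $\ell=q$ in general, and we may take $\ell=\max\{q,2\}$ if at least two types occur. Adding a vertex to a part of $P_0$ increases $\Phi_2$ by $(3a-1+o(1))\lambda$, and $3a-1<a$. So it is enough to reach $D_2(P)\ge D_2(H)$ by adding at most $\ell$ vertices.

Let \emph{cut $j$} be the cut with $A_j\cup A_{j+1}\cup A_{j+3}$ on one side. It shows that $D_2(H)\le p_j+b$. If $q\ge3$, add $\lceil b/(0.3\lambda)\rceil\le q/3$ vertices to each of $A_0$, $A_2$ and $A_4$. This increases every $p_j$ by at least $b$.

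If $q\le2$, then $b=o(\lambda)$. By symmetry, we may assume that there is a wrong edge of type $1$ with an end $v\in A_0$ that misses at least half of $A_1$. Cut $0$ then gives $D_2(H)\le p_0$. Cut $4$, with $v$ moved to the other side, gives
\[
D_2(H)\le p_4-|A_4|+|A_1|/2+b\le p_4 .
\]
If two types occur, add one vertex to each of $A_2$ and $A_3$. This increases $p_1$, $p_2$ and $p_3$ by more than $b$. If only type $1$ occurs, then all wrong edges join $A_0$ to $A_2$. Cut $1$ then gives $D_2(H)\le p_1$, and it is enough to add one vertex to $A_3$.
\end{proof}

\subsection{The dominating graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:egs}, we may assume that $r\ge3$. Suppose that there is a sequence of counterexamples $G$ with $n\to\infty$. We pass to subsequences as needed.

\medskip\noindent\emph{Choosing the scale.}
At the scale $\lambda_0=n/(r+2/9)$, equation \eqref{eq:def} gives
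\[
\phi_r(G)\le\delta\big(r+\tfrac29\big)^2+\frac2{81r}+o(1).
\]
The main term equals $7/27$ when $\delta=\delta_r$. So by Theorem~\ref{thm:asym}, $D_r(G)/\lambda_0^2$ stays bounded away from $16/81$ from below. The function $p$ is continuous and $5/3\le p\le20/9$, so there is a $\lambda\ge\lambda_0$ with
\[
n=\big(r-2+p(D_r(G)/\lambda^2)\big)\lambda .
\]
We use this scale, and assume that $D_r(G)/\lambda^2\to D<16/81$ and $\phi_r(G)\to\phi\ge\tau(D)$.

If $\phi>\tau(D)$, take $D'$ slightly larger than $D$, and join $P_{D'}$ to $r-2$ parts of size $\lambda$. After rounding, and adjusting one of these parts to get $n$ vertices, this blowup dominates $G$. So $\phi=\tau(D)$. If $D=0$, then $e(G)=t_r(n)-o(n^2)$, and Theorem~\ref{thm:krs} applies. Hence the sequence is tight.

\medskip\noindent\emph{Approximate structure.}
Theorem~\ref{thm:asym} provides splits $(C,B)$ of cost $o(\lambda^2)$. By \eqref{eq:step} and the inequality for $r-1$, we have $|C|=(1+o(1))\lambda$ and $\mu(C)=o(\lambda^2)$, and the graphs $G-C-B$ form a tight sequence for $r-1$. Repeating this, we get a partition $T,U_3,\dots,U_r$ of $V(G)$ with the following properties.
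\begin{itemize}
\item Each $U_j$ has size $(1+o(1))\lambda$.
\item After deleting $o(\lambda^2)$ edges, the graphs $G[T]$ form a tight triangle-free sequence. By Lemma~\ref{lem:pad}, every vertex cover of $G[T]$ therefore has size at least $(1-o(1))\lambda$.
\item There are $o(\lambda^2)$ \emph{bad} pairs, meaning edges inside some $U_j$ and missing pairs between some $U_j$ and its complement.
\end{itemize}

Let $\eta\to0$ slowly, so that there are at most $\eta^4\lambda^2$ bad pairs. Only $O(\eta^3\lambda)$ vertices lie in more than $\eta\lambda$ bad pairs. Move each of them to a set $U_j$ in which it has fewer than $\eta\lambda$ neighbors, or to $T$ if there is no such set. The three properties still hold, with $O(\eta^3\lambda^2)$ bad pairs. Now every $G[U_j]$ has maximum degree $o(\lambda)$, and every vertex of $T$ has at least $\eta\lambda/2$ neighbors in each $U_j$.

Given $\eta\lambda/2$ vertices in each $U_j$ and a matching of size $\eta\lambda$ in $T$, choose one vertex from each set and one matching edge at random. They form a clique with probability $1-O(\eta)$. As $G$ is $K_{r+1}$-free, this has three consequences.
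\begin{enumerate}
\item[(i)] For $v\in T$, the graph $G[\Gamma(v)\cap T]$ has a vertex cover of size at most $2\eta\lambda$.
\item[(ii)] A triangle in $T$ has fewer than $\eta\lambda$ common neighbors in some $U_j$.
\item[(iii)] An edge in $U_j$ has fewer than $\eta\lambda$ common neighbors in some other $U_l$, or else its common neighbors in $T$ span no matching of size $\eta\lambda$.
\end{enumerate}
In the last case, the vertices of $T$ missing an end of the edge, together with at most $2\eta\lambda$ others, form a vertex cover of $G[T]$. So every triangle in $T$, and every edge in some $U_j$, meets at least $(1-o(1))\lambda$ bad missing pairs.

\medskip\noindent\emph{Exact structure.}
Take a maximal family of vertex-disjoint triangles and edges of these kinds, and let $q$ be its size. Any $q'\le\lceil\eta\lambda\rceil$ of them meet at least $(1-o(1))q'\lambda$ distinct bad missing pairs. Hence $q<\eta\lambda$, and the whole family meets at least $(1-o(1))q\lambda$ such pairs.

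By (i), deleting $o(\lambda)$ edges at each vertex of the family makes every $U_j$ independent, and turns $G[T]$ into a triangle-free graph $H$. Now add all bad missing pairs as edges. The resulting join $G_1$ of $H$ and the sets $U_j$ satisfies
\[
e(G_1)\ge e(G)+(1-o(1))q\lambda,\qquad D_2(H)\ge D_r(G)-o(q\lambda).
\]

The graphs $H$ form a tight sequence. Replace $H$ by the blowup $P$ from Lemma~\ref{lem:exact2}, and delete $k$ vertices from $U_3$. The deletion changes $\Phi_r$ by $o(k\lambda)$, so we obtain a blowup of $L_r$ with $n$ vertices and at least $e(G_1)$ edges.

It remains to recover the loss of $o(q\lambda)$ in $D_2$. Let $A_0,\dots,A_4$ be the parts of $P$. They all have size $\Omega(\lambda)$, since $D>0$. Move one vertex from $U_3$ to each of $A_i$, $A_{i+2}$ and $A_{i+4}$. This increases every product of consecutive part sizes by $\Omega(\lambda)$. Averaging over $i$, we can choose $i$ so that the number of edges lost is at most
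\[
\tfrac95|P|-3\lambda+o(\lambda)=\big(\tfrac95p(D)-3+o(1)\big)\lambda .
\]
Since $p(D)<20/9$, this is at most $(1-\varepsilon)\lambda$ for some fixed $\varepsilon>0$. We need to repeat the move at most $q$ times to make all five products at least $D_r(G)$. The resulting blowup $G^*$ has $e(G^*)\ge e(G)$.

Finally, the other edges of $L_r$ also have weight at least $D_r(G)$. Indeed, if $D\le1/9$, then $p(D)<2$, so every $A_i$ has a neighboring pentagon part that is smaller than all the $U_j$. If $D=a^2>1/9$, then AM--GM shows that every $A_i$ has size $(a+o(1))\lambda$. So $G^*$ dominates $G$ by Lemma~\ref{lem:blowup}, a contradiction.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $k$ be a positive integer and $\lambda=9k$. Let $G$ be the join of
\begin{itemize}
\item the blowup of $C_5$ with five parts of size $4k$,
\item the blowup of $C_5$ with parts of sizes $1,1,1,\lambda-1,\lambda-1$, and
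\item $r-4$ independent sets of size $\lambda$.
\end{itemize}
Then $G$ is $K_{r+1}$-free and has $n=(9r+2)k+1$ vertices. The two pentagons contribute $21k^2$ and $\lambda-\frac12$ to the deficit, so
\[
\Phi_r(G)=21k^2+9k-\tfrac12 .
\]
By \eqref{eq:def}, $e(G)=t_r(n)-(21-2/r)k^2-O(k)=t_r(n)-\delta_rn^2-O(n)$.

The graph $G$ is a blowup of a graph with chromatic number $r+2$, so every $r$-coloring of that graph has at least two monochromatic edges. The parts that are not singletons form a copy of $L_r$, so one of these edges has weight at least $16k^2$. By Lemma~\ref{lem:blowup}, $D_r(G)\ge16k^2+1$.

Let $G^*$ be a blowup of $L_r$ on $n$ vertices with $D_r(G^*)\ge16k^2+1$, and let $P$ be its pentagon. Any two consecutive parts of $P$ contain at least $8k+1$ vertices in total, so $|P|\ge20k+3$. Applying \eqref{eq:rescale} with $a=4/9$ gives
\[
\Phi_r(G^*)\ge\Phi_2(P)\ge21k^2+3k(|P|-20k)\ge21k^2+9k>\Phi_r(G).
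\]
Hence $e(G^*)<e(G)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:asym} gives $f_r(n,t)$ explicitly throughout our range. For $r\ge3$ and fixed $0<D<16/81$, we have $f_r(n,t)=(D+o(1))\lambda^2$ when
\[
n=(r-2+p(D))\lambda\qquad\text{and}\qquad t=\Big(\tau(D)-\frac{(p(D)-2)^2}{2r}\Big)\lambda^2 .
\]
Also, $\tau(D)\ge\frac54D$ on $[0,16/81]$. Taking $\lambda=n/r$, we see that every $K_{r+1}$-free graph with $\frac{r-1}{2r}n^2-t$ edges satisfies $D_r(G)\le\frac45t$, as long as $t<\frac{7n^2}{27r^2}$. This sharpening of F\"uredi's bound, in the direction of \cite{HLMNV}, is attained at $t=\frac{n^2}{5r^2}$. We do not know whether it holds for all $r$ and $t$.

Theorem~\ref{thm:bcl} was proved with computer assistance, and we need it only near the end of the range. If $|G|<5a$, then Theorem~\ref{thm:egs} and \eqref{eq:efps} already give $\phi_2(G)\ge\frac7{30}|G|^2-|G|+1+\frac53a^2$. This exceeds $\tau(a^2)$ when $a\le3/7$. So without Theorem~\ref{thm:bcl}, our proof still gives part (a) for $\delta<\frac{23r-1}{2r(7r+1)^2}$.

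The sharpness construction needs room for two pentagons, and we have not determined the optimal constant for $r\le3$. For $r=3$ it is at least $\delta_3=61/2523$. For $r=2$, extending Theorem~\ref{thm:egs} to all densities would prove Erd\H{o}s's conjecture that $D_2(G)\le n^2/25$ for every triangle-free graph. For $r\ge4$, it would be interesting to know whether joins of several pentagon blowups and independent sets are extremal beyond $\delta_r$.

\end{document}
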